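\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathbb O}

\title{Classification of Moufang loops of maximum associativity degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two random elements of a finite nonabelian group commute with probability at most $5/8$. Levin found an analogue for nonassociative Moufang loops with nuclear commutators: three random elements associate with probability at most $43/64$. We prove this bound for all finite nonassociative Moufang loops, and show that it is attained precisely when the nucleus has index $8$. The ring-alternative loops that underlie thin Jordan schemes are among the extremal loops.
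\end{abstract}
\maketitle

\section{Introduction}

In 1973, Gustafson \cite{Gus73} gave a short proof that at most $5/8$ of all pairs of elements of a finite nonabelian group commute. The proof uses only that centralizers are subgroups and that the center has index at least $4$. The corresponding quantity for a finite loop $Q$ is its \emph{associativity degree} $P(Q)$, the probability that three random elements associate. In 2025, Levin \cite{Lev25} proved that $P(Q)\le 43/64$ for a nonassociative Moufang loop $Q$ all of whose commutators lie in the nucleus. Under this hypothesis the elements that associate with a given pair form a subloop, which can play the part of a centralizer. In general they do not, as was shown by Gorshkov, Grishkov and Zavarnitsine \cite{GGZ15}. Whether the bound holds for every finite nonassociative Moufang loop has, as far as we know, remained open. (It is quoted without the hypothesis in \cite[Section 4]{ChaLev26}, but we know of no proof in that generality.)

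Our setting resembles the one in which Muzychuk, Pech and Woldar \cite{MPW26} classified thin Jordan schemes. They treat the rows $\ell_u$ of a Latin square as a set of permutations closed under the triple product $\ell_u\ell_v\ell_u$. They measure nonassociativity by the set $\fa(u,v)$ on which $\ell_u\ell_v$ agrees with $\ell_{uv}$, and they recover the nucleus as the centralizer of the rows. We use this set and this description of the nucleus, but work with rows, columns and symbols at once. The triple product then corresponds to conjugation of the classical Bol reflections \cite{Dor78,HalNag01}, and $\fa(u,v)$ becomes a fixed-point set in the group that they generate. In this paper, we show that $P(Q)\le 43/64$ for \emph{every} finite nonassociative Moufang loop, with equality if and only if the nucleus has index $8$.

Section 2 fixes notation and states the published results that we use. The problem reduces to loops all of whose proper quotients are groups. Section 3 treats such loops when the nucleus is nontrivial, by a computation with associators. Section 4 is the main part of the proof and shows that such a loop with trivial nucleus never reaches $43/64$. The pieces are assembled in Section 5. The classification of finite simple groups enters only through Theorem~\ref{GZ}.

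Levin's hypothesis excludes every noncommutative Moufang loop with trivial nucleus, for instance the smallest nonassociative Moufang loop and all the finite simple nonassociative ones. Theorem~\ref{main} needs no hypothesis, and it also determines all loops for which the bound is attained.

\section{Background Material}

\subsection{Associating triples}
All loops are finite, and maps are composed from right to left. Throughout, $Q$ is a Moufang loop, so that
\begin{equation}\label{mouf}
(ab)(ca)=(a(bc))a,\qquad ((ca)b)a=c((ab)a).
\end{equation}
We put $\ell_u(x)=ux$ and $r_u(x)=xu$. As in \cite{MPW26}, we write
\[
\fa(u,v)=\{w\in Q\mid u(vw)=(uv)w\}.
\]
Thus $P(Q)=|Q|^{-3}\sum_{u,v}|\fa(u,v)|$. We use the following standard facts, for which see \cite[Chapters IV and VII]{Bru71}.

\begin{enumerate}[(M1)]
\item A triple associates if and only if it generates a group, and any two elements generate a group. In particular, the property of associating is unaffected by permuting a triple, inverting an entry, or multiplying one entry by another.
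\item The nucleus $N=\{u\mid \fa(u,v)=Q\text{ for all }v\}$ is an associative normal subloop. Whether a triple associates depends only on its image in $Q/N$.
\item For $c,d\in Q$ the map $R(x)=((xc)d)(cd)^{-1}$ satisfies $R(x)(R(y)\kappa)=R(xy)\kappa$, where $\kappa=[c,d]=c^{-1}d^{-1}cd$.
\item A partition of $Q$ that is invariant under all $\ell_u$ and $r_u$ consists of the cosets of a normal subloop.
\end{enumerate}

\begin{prop}\label{basic}
Let $Q$ be nonassociative. Then the following hold:
\begin{enumerate}[(a)]
\item $|Q:N|\ge 8$, and if $|Q:N|=8$ then $P(Q)=43/64$.
\item Let $B$ be the kernel of an epimorphism $Q\to\Z_2$, and let $\pi$ be the proportion of associating triples in $B\times B\times(Q\setminus B)$. Then $P(Q)\le \frac18+\frac78\pi$.
\end{enumerate}
\end{prop}
\begin{proof}
{\sl Proof of (a):} By (M1) and (M2), the loop $Q/N$ is generated neither by two elements nor by the image of an associating triple. A proper subloop has at most half the order of a loop, so $|Q/N|\ge8$. In the case of equality $Q/N$ has no element of order greater than $2$, whence $Q/N\cong\Z_2^3$. A triple then associates if and only if its image is linearly dependent, which has probability $1-7\cdot6\cdot4/8^3=43/64$.
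\smallskip

{\sl Proof of (b):} The operations in (M1) are bijections of $Q^3$, and they permute the seven cosets of $B^3$ other than $B^3$ transitively.
\end{proof}

\begin{example}
The thin regular Jordan schemes that are not association schemes correspond to the nonassociative ring-alternative loops, and the nucleus of such a loop has index $8$ \cite[Subsection 3.2]{MPW26}. Hence all these loops have associativity degree $43/64$.
\end{example}

\begin{definition}
We call $Q$ \emph{critical} if it is nonassociative and $Q/A$ is a group for every normal subloop $A\ne1$.
\end{definition}

A critical loop has only one minimal normal subloop, since otherwise it would embed in a direct product of two groups.

\subsection{Reflections}
Take three disjoint copies $X,Y,Z$ of $Q$. We call them \emph{classes} and their elements \emph{lines}, and we write $u_X,u_Y,u_Z$ when the class has to be shown. A \emph{point} is a set $\{x,y,z\}$ with $x\in X$, $y\in Y$, $z\in Z$ and $(xy)z=1$. This condition is invariant under cyclic shifts. Two lines from different classes lie in exactly one point.

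The \emph{reflection} in $x\in X$ is the permutation $\sigma_x$ of the lines given by
\[
x'\mapsto xx'^{-1}x\in X,\qquad y\mapsto (xy)^{-1}\in Z,\qquad z\mapsto (zx)^{-1}\in Y.
\]
The reflections in the lines of $Y$ and $Z$ are obtained by shifting the classes cyclically. Let $\Gamma$ be the group generated by all reflections, and let $\Gamma_0$ be its normal subgroup that preserves each class. We set
\[
\tau_u=\sigma_{u_Y}\sigma_{1_Y},\qquad \tau'_v=\sigma_{v_Z}\sigma_{1_Z},\qquad g_{u,v}=\tau_u^{-1}\tau_v'^{-1}\tau_u\tau'_v .
\]
Direct substitution shows that on $X$, $Y$, $Z$ respectively
\begin{equation}\label{tau}
\begin{array}{llll}
\tau_u: & x\mapsto xu^{-1}, & y\mapsto uyu, & z\mapsto u^{-1}z,\\
\tau'_v: & x\mapsto v^{-1}x, & y\mapsto yv^{-1}, & z\mapsto vzv.
\end{array}
\end{equation}

\begin{prop}\label{refl}
The reflections have the following properties:
\begin{enumerate}[(a)]
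\item They are distinct involutions, and $\gamma\sigma_\lambda\gamma^{-1}=\sigma_{\gamma\lambda}$ for every line $\lambda$ and every $\gamma\in\Gamma$.
\item For every point $\{x,y,z\}$, the group $\langle\sigma_x,\sigma_y\rangle$ is isomorphic to $S_3$ and its involutions are $\sigma_x,\sigma_y,\sigma_z$.
\item The fixed-point set of $g_{u,v}$ on $X$ is $\fa(u,v)$.
\item If $N=1$, then $\Gamma_0$ acts faithfully on each class.
\end{enumerate}
\end{prop}
\begin{proof}
{\sl Proof of (a) and (b):} By the first identity in \eqref{mouf}, $\sigma_\lambda$ maps points to points. It is the only such permutation that interchanges the other two lines of every point containing $\lambda$. This gives (a). For a point $\{x,y,z\}$ we obtain $\sigma_x\sigma_y\sigma_x=\sigma_z=\sigma_y\sigma_x\sigma_y$, which gives (b).
\smallskip

{\sl Proof of (c):} By \eqref{tau}, $g_{u,v}$ fixes $x$ if and only if $(v^{-1}x)u^{-1}=v^{-1}(xu^{-1})$. Now use (M1).
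\smallskip

{\sl Proof of (d):} Let $\gamma\in\Gamma_0$ be trivial on $X$. Then $\gamma$ commutes with each $\sigma_x\sigma_{1_X}$, which acts on $Y$ as $\ell_x^{-1}$. The centralizer of the left translations is $\{r_c\mid c\in N\}$, see \cite[Section 4]{MPW26}. So $\gamma$ is trivial on $Y$, and hence on $Z$. The other two classes are treated in the same way.
\end{proof}

In particular, the stabilizer of a line $\lambda$ in $\Gamma$ is the centralizer of $\sigma_\lambda$.

\subsection{Triality and Paige loops}
A group $E$ acted on by $S=\langle\sigma,\rho\mid\sigma^2=\rho^3=(\sigma\rho)^2=1\rangle$ is a \emph{group with triality} if $c\,c^\rho c^{\rho^2}=1$ for all $c$ of the form $m^{-1}m^\sigma$, $m\in E$. These elements $c$ then carry the structure of a Moufang loop $\mathcal M(E)$. The group $\Gamma_0$ has triality with respect to the reflections in $1_X,1_Y,1_Z$, with $\sigma=\sigma_{1_X}$, and $x\mapsto\sigma_x\sigma_{1_X}$ identifies $Q$ with $\mathcal M(\Gamma_0)$, up to passing to the opposite loop \cite{Dor78,HalNag01}.

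Let $\OO$ be the split octonion algebra over $\F_q$. The loop $PGL(\OO)=\OO^\times/\F_q^\times$ consists of the nonsingular one-dimensional subspaces of $\OO$. Those of square norm form the simple \emph{Paige loop} $M(q)$, of order $q^3(q^4-1)/\gcd(2,q-1)$. The next statement is a special case of \cite[Lemma 4 and Theorem 3]{GriZav09}, and it rests on \cite{Dor78,Lie87}.

\begin{theorem}\label{GZ}
\begin{enumerate}[(a)]
\item Let a finite group $E$ with triality be a direct product of nonabelian simple groups that are permuted transitively by $S$. Then there are one or three factors. If there is one factor and $S$ acts nontrivially, then $\mathcal M(E)\cong M(q)$ for some $q$.
\item If $M(q)$ is the only minimal normal subloop of $Q$, then $M(q)\le Q\le PGL(\OO)$ up to isomorphism.
\end{enumerate}
\end{theorem}

\section{Critical loops with nontrivial nucleus}

In this section $Q$ is critical and $N\ne1$. Then $N$ contains the minimal normal subloop $A$, and $G=Q/A$ is a group. Define $t(x,y,z)\in A$ by
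\[
(xy)z=t(x,y,z)\cdot x(yz).
\]
For $c\in N$ we have $t(x,y,zc)=t(x,y,z)$, $t(x,yc,z)=t(x,y,cz)$ and $t(xc,y,z)=t(x,cy,z)$. Since $N$ is normal, $t$ depends only on the cosets of its arguments modulo $N$. We also have $t(cx,y,z)=c\,t(x,y,z)\,c^{-1}$, so the values of $t$ lie in the center of $N$. By minimality, $A$ lies in this center.

Thus conjugation makes $A$ an irreducible $G$-module of prime exponent $p$. We write $A$ additively and regard $t$ as a function $G^3\to A$. It vanishes on triples that lie in a $2$-generated subgroup.

\begin{prop}\label{ident}
The function $t$ has the following properties:
\begin{enumerate}[(a)]
\item $t(ab,c,d)+t(a,b,cd)=t(a,b,c)+t(a,bc,d)+a\,t(b,c,d)$;
\item $t(xy,c,d)=t(x,c,d)+x\,t(y,c,d)-t(x,y,[c,d])$;
\item $t$ changes sign when two arguments are interchanged;
\item $t(a,b,x\kappa)=t(a,b,x)+t(a,b,\kappa)$ for all $\kappa$ in the derived subgroup $G'$.
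\end{enumerate}
\end{prop}
\begin{proof}
{\sl Proof of (a) and (b):} For (a), pass from $((ab)c)d$ to $a(b(cd))$ in the two possible ways. For (b), substitute $R(x)=t(x,c,d)\cdot x$ into (M3).
\smallskip

{\sl Proof of (c):} The two identities \eqref{mouf} say that
\begin{equation}\label{tm}
t(ab,c,a)=t(a,b,c),\qquad t(c,ab,a)=-t(c,a,b).
\end{equation}
Taking $d=c^{-1}$ in (a) gives
\begin{equation}\label{tinv}
t(a,bc,c^{-1})=-t(a,b,c).
\end{equation}
By \eqref{tm} and then \eqref{tinv},
\[
t(c,u,a)=-t(c,a,a^{-1}u)=t(c,u,u^{-1}a).
\]
Applying the equality of the outer terms to the middle term, we get $t(c,u,a)=-t(c,a,u)$.

It remains to prove cyclic symmetry. Taking $d=a$ in (a) and using \eqref{tm} gives $t(a,b,ca)=a\,t(b,c,a)$. Hence
\[
t(a,b,c)=a\,t(b,ca^{-1},a)=-a\,t(b,c,a^{-1})
\]
by \eqref{tinv}. Replacing $a$ by $a^{-1}$ yields $t(a^{-1},b,c)=-a^{-1}t(b,c,a)$. On the other hand, (b) with $x=a^{-1}$, $y=a$ yields $t(a^{-1},b,c)=-a^{-1}t(a,b,c)$. Therefore $t(a,b,c)=t(b,c,a)$.
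\smallskip

{\sl Proof of (d):} It suffices to treat a single commutator $\kappa=[c,d]$. By (b), the function $t(\cdot,\cdot,\kappa)$ is the coboundary of $t(\cdot,c,d)$. It therefore satisfies the cocycle identity
\[
t(a,bx,\kappa)+a\,t(b,x,\kappa)-t(ab,x,\kappa)=t(a,b,\kappa).
\]
By (a), the left-hand side equals $t(a,b,x\kappa)-t(a,b,x)$.
\end{proof}

\begin{prop}\label{half}
For all $c,d\in Q$, either $\fa(c,d)=Q$ or $|\fa(c,d)|\le|Q|/2$.
\end{prop}
\begin{proof}
Put $f(x)=t(x,c,d)=t(c,d,x)$. Suppose that $f\ne0$, but that its zero set $F$ satisfies $|F|>|G|/2$. Then $F$ generates $G$ and is not a subgroup.

By Proposition~\ref{ident}(d), $f$ restricts to a homomorphism on $G'$, and the intersection of $F$ with a coset of $G'$ is empty or a coset of the kernel. Hence $f$ vanishes on $G'$, and $f(xy)=f(yx)$ for all $x,y$. Adding Proposition~\ref{ident}(b) for $(x,y)$ and for $(y,x)$, and using skew-symmetry, we obtain
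\[
2f(xy)=(1+y)f(x)+(1+x)f(y).
\]
If $p$ is odd, then $F$ is a subgroup, a contradiction. So $p=2$, and every $x\in F$ fixes every value of $f$. Since $F$ generates $G$ and $A$ is irreducible, $|A|=2$.

Now $t$ is symmetric and the action is trivial. For arbitrary arguments put
\[
D(w,x;y,z)=t(w,x,[y,z])=t(wx,y,z)+t(w,y,z)+t(x,y,z).
\]
The first expression is symmetric in $w,x$ and the second in $y,z$. Proposition~\ref{ident}(a) becomes
\[
D(w,x;y,z)+D(y,z;w,x)=D(x,y;w,z).
\]
The left-hand side is unchanged by $(w,x,y,z)\mapsto(y,z,w,x)$, so $D(x,y;w,z)=D(w,z;x,y)$ identically. But then the left-hand side vanishes, and $D=0$. Thus $f$ is a homomorphism and $F$ is a subgroup, again a contradiction.
\end{proof}

The remaining count follows the pattern of \cite{Gus73,Lev25}.

\begin{prop}\label{nuclear}
Let $Q$ be critical with $N\neq1$. Then $P(Q)\le\frac58+\frac3{8|Q:N|}$.
\end{prop}
\begin{proof}
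Fix $a\in Q\setminus N$ and let $C=\{b\in G\mid t(a,b,z)=0\text{ for all }z\}$. For $b,b'\in C$, parts (a) and (b) of Proposition~\ref{ident} give
\[
t(a,bb',z)=t(ab,b',z)-a\,t(b,b',z)=t(a,b',z)-t(a,b,[b',z])=0 .
\]
So $C$ is a subgroup, and it is proper. Pick $u\in G\setminus C$. By (M1), the zero set of $t(a,u,\cdot)$ contains the disjoint sets $C$ and $uC$. Proposition~\ref{half} now gives $|C|\le|G|/4$. By the same proposition, $a$ associates with a random pair with probability at most $\frac14+\frac34\cdot\frac12=\frac58$. Averaging over all $a\in Q$ completes the proof.
\end{proof}

\section{Critical loops with trivial nucleus}

In this section $Q$ is critical and $N=1$. Our goal is to show that $P(Q)<43/64$. We fix a minimal normal subgroup $M$ of $\Gamma$ with $M\le\Gamma_0$.

By \eqref{tau} and (M4), the orbits of $M$ on $X$ are the cosets of a normal subloop $A$. The reflections in $1_Y$ and $1_Z$ act between classes by inversion, so the orbits on $Y$ and $Z$ are the same cosets. By Proposition~\ref{refl}(d) we have $A\ne1$. Hence $G=Q/A$ is a group.

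We make repeated use of the following consequence of Proposition~\ref{refl}(a). The reflection $\sigma_\lambda$ depends, modulo $M$, only on the $M$-orbit of $\lambda$. Therefore:
\begin{equation}\label{fix}
\parbox{0.85\textwidth}{an element of $\Gamma_0$ that preserves every coset of $A$ in some class commutes, modulo $M$, with all reflections in the lines of that class.}
\end{equation}

\subsection{The factors of $M$}
We first decompose $M$ into a direct product of subgroups, called \emph{factors}, which $\Gamma$ permutes transitively. If $M$ is nonabelian, these are its simple direct factors.

Suppose that $M$ is abelian, of prime exponent $p$. By Clifford's theorem, $M$ is a semisimple module for each subnormal subgroup of $\Gamma$. In particular:
\begin{equation}\label{cliff}
\text{a subnormal subgroup of $\Gamma$ that induces a $p$-group on $M$ centralizes $M$.}
\end{equation}
Let $\Lambda_X=\langle\sigma_x\sigma_{x'}\mid x,x'\in X\rangle$, and define $\Lambda_Y=\langle\tau_u\mid u\in Q\rangle$ and $\Lambda_Z=\langle\tau'_v\mid v\in Q\rangle$, which are the analogous groups for $Y$ and $Z$. Put
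\[
K_X=[\Lambda_Y,\Lambda_Z],\qquad K_Y=[\Lambda_Z,\Lambda_X],\qquad K_Z=[\Lambda_X,\Lambda_Y].
\]
All these groups are normal in $\Gamma_0$, and $\Gamma$ permutes them as it permutes the classes.

By \eqref{tau}, $\Lambda_Y$ and $\Lambda_Z$ act on the cosets in $X$ as the right and left translations of the group $G$. So $K_X$ preserves each of these cosets, and by \eqref{fix} it commutes on $M$ with every $\sigma_x$, $x\in X$. Since $K_Y,K_Z\le\Lambda_X$, it follows by symmetry that the actions of $K_X,K_Y,K_Z$ on $M$ commute pairwise. Hence $M$ is the direct sum of the nonzero intersections $W_X\cap W_Y\cap W_Z$, where $W_X,W_Y,W_Z$ are homogeneous components of $M$ for $K_X,K_Y,K_Z$. We take these intersections as the factors. They are permuted by $\Gamma$, and transitively so because $M$ is minimal.

\begin{prop}\label{odd}
Let $W$ be a factor and let $\{x,y,z\}$ be a point. Then either all of $\sigma_x,\sigma_y,\sigma_z$ normalize $W$, or exactly one of them does, and that one centralizes $W$.
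\end{prop}
\begin{proof}
Put $\rho=\sigma_x\sigma_y$ and $S=\langle\sigma_x,\sigma_y\rangle$. For $m\in M$ let $c=m\,\sigma_xm^{-1}\sigma_x\in M$. Then $c\rho=\sigma_{mx}\sigma_y$ has order $3$ by Proposition~\ref{refl}(b), so
\begin{equation}\label{tri}
c\cdot\rho c\rho^{-1}\cdot\rho^2c\rho^{-2}=1 .
\end{equation}
The same holds for any ordering of $x,y,z$. Thus $M$ has triality with respect to $S$.

Consider the $S$-orbit of $W$. It cannot have length $6$, since for $1\ne m\in W$ the product in \eqref{tri} would have component $m$ in $W$. If it has length $3$, then exactly one reflection normalizes $W$, say $\sigma_x$. For $m\in W$ the three terms of \eqref{tri} lie in different factors. Hence $c=1$, and $\sigma_x$ centralizes $W$.

It remains to exclude length $2$. For nonabelian $M$ this is Theorem~\ref{GZ}(a). Let $M$ be abelian and let $\rho$ normalize $W=W_X\cap W_Y\cap W_Z$. Then $\rho$ permutes $W_X,W_Y,W_Z$ cyclically. The reflection $\sigma_x$ preserves $W_X$, because it commutes with $K_X$ on $M$, and it inverts $\rho$. So it interchanges $W_Y$ and $W_Z$, and the orbit has length $1$.
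\end{proof}

\begin{prop}\label{dich}
Either $M$ has only one factor, or $Q$ has a normal subloop $B\ge A$ of index $2$ and $M=M_0\times M_1\times M_2\times M_3$ in such a way that the following holds. Each reflection interchanges two of the groups $M_i$ according to the table
\[
\begin{array}{l|ccc}
 & X & Y & Z\\\hline
\text{line in }B & (23) & (13) & (12)\\
\text{line outside }B & (01) & (02) & (03)
\end{array}
\]
and centralizes the other two.
\end{prop}
\begin{proof}
For a factor $W$, let $H(W)$ be the set of lines whose reflections normalize $W$. Let $h$ be the $\Z_2$-valued indicator function of the complement of $H(W)$. By Proposition~\ref{odd}, $h$ sums to zero on each point, that is, $h(u_X)+h(v_Y)=h((uv)^{-1}_Z)$. Setting $u=1$ and $v=1$ in turn, we find a homomorphism $\varphi:Q\to\Z_2$ and constants with $\varepsilon_X+\varepsilon_Y+\varepsilon_Z=0$ such that $h$ equals $\varphi+\varepsilon_X$, $\varphi+\varepsilon_Y$, $\varphi+\varepsilon_Z$ on the three classes.

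Suppose that $\varphi=0$. If all three constants vanish, then $W$ is normal in $\Gamma$ and $W=M$. Otherwise $H(W)$ is a single class. By Proposition~\ref{odd} its reflections centralize $W$, so $W$ acts trivially on that class. This contradicts Proposition~\ref{refl}(d).

Suppose now that $\varphi\ne0$, and put $B=\ker\varphi$. Each line of $H(W)$ lies in a point with no other line of $H(W)$, so its reflection centralizes $W$. Let $H_0,H_1,H_2,H_3$ be the sets of lines that correspond to
\[
(\varepsilon_X,\varepsilon_Y,\varepsilon_Z)=(0,0,0),\ (0,1,1),\ (1,0,1),\ (1,1,0).
\]
They are the preimages of the four points of the loop $Q/B$. The reflection $\sigma_\lambda$ fixes the two sets $H_i$ that contain $\lambda$ and interchanges the other two, which gives the table. Since $H(\gamma W\gamma^{-1})=\gamma H(W)$, every factor $W'$ has $H(W')=H_i$ for some $i$. Let $M_i$ be the product of the factors that belong to $H_i$. Finally, $M$ normalizes each factor and so preserves each $H_i$, whence $A\le B$.
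\end{proof}

Before treating the two alternatives, we describe the sets $\fa(u,v)$ when $M$ is abelian. The coset $xA\subseteq X$ is then an affine space over $V_x=M/C_M(\sigma_x)$. The element $g_{u,v}\in K_X$ preserves this coset and acts on it as an affine map, whose linear part is the action of $g_{u,v}$ on $V_x$. We call $(u,v)$ \emph{flat at $x$} if this linear part is trivial. This property depends only on the cosets $uA$, $vA$ and $xA$.

\begin{prop}\label{flat}
Let $M$ be abelian of exponent $p$. Then
\begin{enumerate}[(a)]
\item if $(u,v)$ is not flat at $x$, the proportion of associating triples in $uA\times vA\times xA$ is at most $1/p$;
\item $|A\cap\fa(u,v)|=|C_{V_1}(g_{u,v})|$, so $(u,v)$ is flat at $1$ if and only if $A\subseteq\fa(u,v)$.
\end{enumerate}
\end{prop}
\begin{proof}
The fixed-point set of an affine map is empty or a coset of the fixed space of its linear part. Moreover, $g_{u,v}$ fixes $1_X$. Both claims now follow from Proposition~\ref{refl}(c).
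\end{proof}

\subsection{More than one factor}

\begin{prop}\label{four}
If $M$ has more than one factor, then $P(Q)<43/64$.
\end{prop}
\begin{proof}
We use the notation of Proposition~\ref{dich}. By Proposition~\ref{basic}(b), it suffices to show that $\pi<5/8$. Here $\pi$ is the probability that $g_{b,u}$ fixes $x\in X$, where $b,x\in B$ and $u\notin B$ are random.

The table shows that $\tau_b$ normalizes each $M_i$ and centralizes $M_0M_2$, and that $\tau'_u$ induces the permutation $(03)(12)$. Hence $g_{b,u}$ normalizes each $M_i$. For $x\in X$ lying in $B$, the stabilizer $C_M(\sigma_x)$ is the product of $M_0M_1$ and a diagonal subgroup of $M_2M_3$. So $M_2$ acts regularly on the coset $xA\subseteq X$. In the same way, $M_1$ acts regularly on each coset of $A$ in $Y$ that lies in $B$.
\smallskip

{\sl The nonabelian case:} Fix $u\notin B$ and a coset $\Delta\subseteq X$ of $A$ that lies in $B$. If $g_{b,u}$ fixes some $x\in\Delta$, then its fixed-point set in $\Delta$ is $C_{M_2}(g_{b,u})x$. So $g_{b,u}$ fixes either all of $\Delta$ or at most half of it. We claim that the former happens for at most one $b$ in each coset of $A$ in $B$.

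Suppose that it happens for distinct $b,b'$ in one coset. Then $b'_Y=m_1b_Y$ with $1\ne m_1\in M_1$. Thus $\tau_{b'}=m\tau_b$, where
\[
m=m_1\cdot\sigma_{b_Y}m_1^{-1}\sigma_{b_Y}\in M_1M_3
\]
has a nontrivial component in $M_3$. On $\Delta$ we have $\tau_b\tau'_u=\tau'_u\tau_b$ and $m\tau_b\tau'_u=\tau'_um\tau_b$. Therefore $m^{-1}\tau_u'^{-1}m\tau'_u$ is trivial on the coset $\tau_b\Delta$, which lies in $B$. The kernel of $M$ on this coset is $M_0M_1$, because a normal subgroup of $M$ is a product of simple factors. But $\tau_u'^{-1}m\tau'_u\in M_0M_2$, so our element has a nontrivial component in $M_3$. This contradiction proves the claim.

Since $|A|=|M_2|\ge60$, we conclude that $\pi\le\frac12+\frac1{2|A|}<\frac58$.
\smallskip

{\sl The abelian case:} For $b\in B$, let $\chi(b)$ be the automorphism of $M_1$ induced by $\tau_b$. For $x\in B$ the natural map $M_2\to V_x$ is an isomorphism that commutes with $g_{b,u}$. On $M_2$ the element $g_{b,u}$ acts as $\tau_u'^{-1}\tau_b\tau'_u$, and $\tau'_u$ maps $M_2$ onto $M_1$. Hence $(b,u)$ is flat at $x$ if and only if $\chi(b)=1$.

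For $b,b'\in B$, the element $k=\tau_{b'b}^{-1}\tau_b\tau_{b'}$ preserves every coset in $Z$ by \eqref{tau}. By \eqref{fix} it commutes on $M$ with $\sigma_{1_Z}$, which interchanges $M_1$ and $M_2$. As $k$ centralizes $M_2$, it also centralizes $M_1$. Thus $\chi(b'b)=\chi(b)\chi(b')$. So $\chi(B)$ is a group, of order $s$ say, and $\chi(b)=1$ with probability $1/s$. Applying Proposition~\ref{flat}(a) to each of the two entries of a triple that lie in $B$, we obtain
\[
\pi\le\frac1{s^2}+\Bigl(1-\frac1{s^2}\Bigr)\frac1p .
\]
This is at most $5/9$, unless $s=1$ or $s=p=2$.

In these two cases consider $\Lambda=\langle\tau_b\mid b\in B\rangle$. It is generated by the products of two reflections in lines of $H_0\cap H_2$. Hence it is normal in the kernel of the action of $\Gamma$ on $\{H_0,\dots,H_3\}$, and so it is subnormal in $\Gamma$. It centralizes $M_0M_2$ and induces a $p$-group on $M_1$. It also induces a $p$-group on $M_3$, since it is normalized by $\sigma_{1_Y}$. By \eqref{cliff}, $\Lambda$ centralizes $M$.

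It follows that $g_{b,v}$ centralizes $M$, and so $A\subseteq\fa(b,v)$, for all $b\in B$ and $v\in Q$. The operations in (M1) transform any pair into one whose first entry lies in $B$. Therefore $A\le N$, a contradiction.
\end{proof}

\subsection{One abelian factor}

\begin{prop}\label{homog}
If $M$ is abelian and has only one factor, then $P(Q)<43/64$.
\end{prop}
\begin{proof}
Here $M$ is a homogeneous semisimple $K_X$-module, and each $V_x$ is a nonzero quotient of it. So $K_X$ has the same kernel on $V_x$ as on $M$. Consequently $(u,v)$ is flat at $x$ if and only if $\tau_u$ and $\tau'_v$ commute on $M$, whatever $x$ may be. We write $u\sim v$ in this case and regard $\sim$ as a relation on $G$. By Proposition~\ref{flat}(b) it is reflexive and symmetric. It is not the full relation, since $A\not\le N$.

By \eqref{tau}, the action on the cosets in $Y$ gives an epimorphism $\Lambda_Z\to G$ with $\tau'_v\mapsto vA$. By \eqref{fix}, its kernel commutes with $\tau_u$ on $M$. Hence $C_u=\{v\in G\mid u\sim v\}$ is a subgroup, and the automorphism of $M$ induced by $\tau_u$ has exactly $|G:C_u|$ conjugates under $\Lambda_Z$.

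Let $J=\bigcap_u C_u=\{u\mid C_u=G\}$. For $u\notin J$ we have $J<C_u<G$, because $u\in C_u$. Therefore $|G:J|\ge4$, and a random pair is related with probability at most $5/8$. Let $e$ be the probability that three random elements $u,v,x$ are pairwise related. If $u\in J$, this requires $v\sim x$. If $u\notin J$, it requires $v,x\in C_u$. Thus
\begin{equation}\label{e}
e\le\frac14\cdot\frac58+\frac34\cdot\frac14=\frac{11}{32}.
\end{equation}
Proposition~\ref{flat}(a), applied to each entry of a triple, now gives
\begin{equation}\label{Pe}
P(Q)\le e+\frac{1-e}p\le\frac{43}{64}.
\end{equation}

Suppose that $P(Q)=43/64$. Then $p=2$, and equality holds in \eqref{e} and \eqref{Pe}. Pick $u\notin J$ and $v\notin C_u$. Equality in \eqref{e} forces $|G:C_u|=2$. Equality in \eqref{Pe} forces exactly half of the triples in $uA\times vA\times A$ to associate. By Proposition~\ref{flat}(b), the fixed space of $g_{u,v}$ in the $\F_2$-space $V_1$ is a hyperplane. So $g_{u,v}$ acts on $V_1$, and hence on $M$, as an involution.

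On $M$, the only conjugates of $\tau_u$ under $\Lambda_Z$ are $\tau_u$ and $\tau_ug_{u,v}$. Therefore the group $[\tau_u,\Lambda_Z]$ induces a group of order $2$ on $M$. But this group is normal in $\Lambda_Z$, and hence subnormal in $\Gamma$. This contradicts \eqref{cliff}.
\end{proof}

\subsection{One nonabelian factor}

\begin{prop}\label{paige}
If $M$ is a nonabelian simple group, then $P(Q)<43/64$.
\end{prop}
\begin{proof}
Since $A\ne1$, the reflection $\sigma_{1_X}$ does not centralize $M$. By Theorem~\ref{GZ}(a), $A\cong\mathcal M(M)\cong M(q)$ for some $q$. Being simple, $A$ is the unique minimal normal subloop of $Q$. By Theorem~\ref{GZ}(b) we may assume that $M(q)\le Q\le PGL(\OO)$.

Let $\nu$ be the norm of $\OO$ and $\langle\,,\rangle$ its nondegenerate polar form. Put $\{u,v,w\}=(uv)w-u(vw)$, which is an alternating trilinear map. The standard identities of composition algebras \cite[Chapter 1]{SprVel00} give
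\[
\langle(uv)w,w\rangle=\nu(w)\langle uv,1\rangle=\nu(w)\langle v,\bar u\rangle=\langle vw,\bar uw\rangle=\langle u(vw),w\rangle .
\]
So for fixed $u,v$ the bilinear form $\langle\{u,v,w\},w'\rangle$ is alternating and has even rank. Hence the subspace $U(u,v)=\{w\mid\{u,v,w\}=0\}$ is either $\OO$ or has dimension at most $6$. We write $[k]=(q^k-1)/(q-1)$ for the number of one-dimensional subspaces of $\F_q^k$.

Let $u,v$ be invertible with $U(u,v)\ne\OO$. Then $U(u,v)$ contains the independent elements $1$ and $u$, so its dimension $k$ satisfies $2\le k\le6$. Comparing norms, we see that the images of $u,v,w$ associate in $Q$ if and only if $u(vw)=\pm(uv)w$. The solutions $w$ lie in $U(u,v)$ or, for odd $q$, in a second subspace that meets $U(u,v)$ trivially. They therefore account for at most $[k]+[8-k]\le[6]+[2]$ elements of $Q$.

Next let $u$ be nonscalar. The nucleus of $\OO$ is $\F_q$, so there is $v_0$ with $U(u,v_0)\neq\OO$. The subspace $\{v\mid U(u,v)=\OO\}$ lies in $U(u,v_0)$ but does not contain $v_0\in U(u,v_0)$. Its dimension is thus at most $5$. Consequently, a random pair in $Q$ has $U(u,v)=\OO$ with probability at most $(1+[5])/|Q|$. Altogether,
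\[
1-P(Q)\ge\Bigl(1-\frac{1+[5]}{|Q|}\Bigr)\Bigl(1-\frac{[6]+[2]}{|Q|}\Bigr).
\]
For $q=2$ the two fractions are $32/120$ and $66/120$. For $q\ge3$ they are smaller, being at most $4q/(q^4-1)$ and $4q^2/(q^4-1)$. Hence $1-P(Q)\ge\frac{88}{120}\cdot\frac{54}{120}=\frac{33}{100}>\frac{21}{64}$.
\end{proof}

\section{Loops of maximum associativity degree}

We can now combine the two preceding sections.

\begin{theorem}\label{main}
Let $Q$ be a finite nonassociative Moufang loop with nucleus $N$. Then $P(Q)\le43/64$, and equality holds if and only if $|Q:N|=8$.
\end{theorem}
\begin{proof}
By Proposition~\ref{basic}(a), it suffices to show that $P(Q)\ge43/64$ implies $|Q:N|\le8$. We argue by induction on $|Q|$.

Suppose first that $Q$ is critical. Then $N\ne1$ by Propositions~\ref{four}, \ref{homog} and~\ref{paige}. Proposition~\ref{nuclear} gives $\frac58+\frac3{8|Q:N|}\ge\frac{43}{64}$, that is, $|Q:N|\le8$.

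Otherwise $Q/B$ is nonassociative for some normal subloop $B\ne1$. The image of an associating triple associates, so $P(Q/B)\ge P(Q)\ge43/64$. By induction, $P(Q/B)=43/64$ and the nucleus $N_1/B$ of $Q/B$ has index $8$. Thus $P(Q)=P(Q/B)$, which means that a triple associates in $Q$ whenever its image associates in $Q/B$. It follows that $N_1\le N$, and so $|Q:N|\le8$.
\end{proof}

\begin{remark}
By \cite[Section 4]{MPW26}, the coherent closure of the left translations of $Q$ consists of the $2$-orbits of the semiregular group $\{r_c\mid c\in N\}$. Its rank-to-order ratio is therefore $|Q:N|$. So among nonassociative Moufang loops, the associativity degree is largest exactly when this ratio takes its least possible value $8$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bru71} R.~H. Bruck, \emph{A Survey of Binary Systems}, third printing, Springer, Berlin, 1971.

\bibitem{ChaLev26} A.~Chapman and I.~Levin, Central products of Cayley--Dickson loops, arXiv:2603.20495, 2026.

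\bibitem{Dor78} S.~Doro, Simple Moufang loops, \emph{Math. Proc. Cambridge Philos. Soc.} 83 (1978), 377--392.

\bibitem{GGZ15} I.~B. Gorshkov, A.~N. Grishkov and A.~V. Zavarnitsine, A Moufang loop with exceptional properties of associators, arXiv:1509.00559, 2015.

\bibitem{GriZav09} A.~N. Grishkov and A.~V. Zavarnitsine, Sylow's theorem for Moufang loops, \emph{J. Algebra} 321 (2009), 1813--1825. Numbering as in arXiv:0709.2696.

\bibitem{Gus73} W.~H. Gustafson, What is the probability that two group elements commute?, \emph{Amer. Math. Monthly} 80 (1973), 1031--1034.

\bibitem{HalNag01} J.~I. Hall and G.~P. Nagy, On Moufang $3$-nets and groups with triality, \emph{Acta Sci. Math. (Szeged)} 67 (2001), 675--685.

\bibitem{Lev25} I.~Levin, How associative can a non-associative Moufang loop be?, arXiv:2501.02294, 2025.

\bibitem{Lie87} M.~W. Liebeck, The classification of finite simple Moufang loops, \emph{Math. Proc. Cambridge Philos. Soc.} 102 (1987), 33--47.

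\bibitem{MPW26} M.~Muzychuk, C.~Pech and A.~Woldar, Classification of thin Jordan schemes, \emph{Algebr. Comb.} 9 (2026), no.~3, 811--830.

\bibitem{SprVel00} T.~A. Springer and F.~D. Veldkamp, \emph{Octonions, Jordan Algebras and Exceptional Groups}, Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
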